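\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\lap}{\Delta}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bn}{\mathbf{n}}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Regularity of the $p$-Poisson equation at the boundary, in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
\textsf{We consider the Dirichlet problem for
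$$
\lap_p v=h,\quad h\in L^q,
$$
in $n$ dimensions. For all $n\geq2$, $1<p<\infty$ and $n<q\leq\infty$ we determine the optimal H\"older exponent of the gradient at boundary points. In particular, the $C^{p'}$ conjecture holds at the boundary in every dimension and for every $p>2$.}
\end{abstract}

\section{Introduction}
The gradient of a planar $p$-harmonic function is a quasiregular mapping, and the sharp regularity theory in two dimensions rests on this fact. No counterpart is known in space. We shall show that at the boundary one can do without it. The equation under study is
\begin{equation}\label{eq:pp}
\lap_p v\equiv\div(|\nabla v|^{p-2}\nabla v)=h,\qquad h\in L^q(\Omega),
\end{equation}
where $\Omega\subset\R^n$, $n\geq2$, $1<p<\infty$ and $n<q\leq\infty$.

We write $x=(x',x_n)$. Given a function $f(x')$ with $f(0)=0$ and $\nabla f(0)=0$, let
$$
\Omega_r=\{x\in B_r:\ x_n>f(x')\}.
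$$
The starting point is the following known estimate.

\begin{prop}\label{prop:c1kappa}
Let $v\in W^{1,p}(\Omega_1)$ solve \eqref{eq:pp} in $\Omega_1$, with boundary values $v(x',f(x'))=g(x')$ on the graph. Assume that
\begin{equation}\label{eq:norm}
\|f\|_{C^{1,1}},\ \|g\|_{C^{1,1}},\ \|v\|_{L^\infty(\Omega_1)},\ \|h\|_{L^q(\Omega_1)}\leq K.
\end{equation}
Then $\|v\|_{C^{1,\kappa}(\overline{\Omega_{1/2}})}\leq A$ for some $\kappa\in(0,1)$ and $A$ depending only on $n,p,q,K$.
\end{prop}

This is the local form of Lieberman's theorem \cite{Lie88}. When $q<\infty$, one writes $h$ as the divergence of a H\"older continuous field to fit his assumptions. For the interior estimate see \cite{DiB83}.

The proof yields only a small exponent $\kappa$, and simple examples limit what can be hoped for. The function $x_n^{p'}$, where $p'=p/(p-1)$, has a constant $p$-Laplacian. The function $x_n|x|^\gamma$ has its $p$-Laplacian in $L^q(B_1^+)$ as soon as $\gamma>(1-n/q)/(p-1)$, and the same holds for $x_n+x_n|x|^\gamma$ when $\gamma>1-n/q$. Finally, $x_n+x_1x_n\log|x|$ has a bounded $p$-Laplacian near the origin, although its gradient is not Lipschitz continuous there. All four functions vanish on $\{x_n=0\}$. They lead to the following exponent.

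\begin{definition}\label{def:beta}
{\bf Case $1<p\leq2$:} Put $\beta=2-n/q$ if $q<\infty$. If $q=\infty$, take any $\beta\in(1,2)$.

\noindent{\bf Case $p>2$:} Put
$$
\beta=\frac{p-n/q}{p-1},
$$
so that $\beta=p'$ if $q=\infty$.
\end{definition}

In the plane, Iwaniec and Manfredi \cite{IM89} found the optimal regularity of $p$-harmonic functions. Lindgren and Lindqvist \cite{LL17} proved that solutions of \eqref{eq:pp} belong to $C^{1,\beta-1}_{\rm loc}$, with an arbitrarily small loss when $p>2$ and $q=\infty$. Ara\'ujo, Teixeira and Urbano \cite{ATU17} removed that loss, and Haque \cite{Haq18} studied the planar problem at the boundary.

The assertion that a bounded right-hand side gives $\nabla v\in C^{1/(p-1)}$ for $p>2$ is known as the \emph{$C^{p'}$ conjecture}, see \cite{ATU18}. For $n\geq3$ it has recently been proved for $p$ close to $2$ by Lee and Lee \cite{LL26} (see also \cite{Oh26b}), for large $p$ by Ma, Wang and Zhu \cite{MWZ26a}, and for axially symmetric solutions by Oh \cite{Oh26a}. For the remaining values of $p$ it is open, cf.\ \cite{MWZ26b}. Sharp boundary estimates in all dimensions are known for the equations $|\nabla v|^\gamma F(D^2v)=h$, see \cite{AS23}, but the $p$-Laplacian is not of that form.

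Our main result gives the optimal exponent at the boundary \emph{without any restriction on $n$ or $p$}.

\begin{thm}\label{thm:main}
Let $\Omega\subset\R^n$ be a bounded $C^{1,1}$ domain and let $g\in C^{1,1}(\overline\Omega)$. Suppose that $v\in W^{1,p}(\Omega)$ solves \eqref{eq:pp} and that $v=g$ on $\dd\Omega$. Then
$$
|\nabla v(x)-\nabla v(x_0)|\leq C\Big(\|v\|_{L^\infty(\Omega)}+\|g\|_{C^{1,1}(\overline\Omega)}+\|h\|_{L^q(\Omega)}^{\frac1{p-1}}\Big)|x-x_0|^{\beta-1}
$$
for all $x_0\in\dd\Omega$ and $x\in\overline\Omega$, where $C=C(n,p,q,\beta,\Omega)$.
\end{thm}

In particular, the normal derivative is of class $C^{\beta-1}(\dd\Omega)$. The examples above show that the result cannot be improved. It also follows that the boundary is never an obstacle to global regularity.

\begin{cor}\label{cor:global}
Suppose that, for given $n,p,q$, all solutions in $B_1$ obey the interior estimate
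$$
[\nabla v]_{C^{\beta-1}(B_{1/2})}\leq C\Big(\|v\|_{L^\infty(B_1)}+\|h\|_{L^q(B_1)}^{\frac1{p-1}}\Big).
$$
Then the solution in Theorem \ref{thm:main} belongs to $C^{1,\beta-1}(\overline\Omega)$.
\end{cor}

The proof of Theorem \ref{thm:main} is local. Applied on both sides of a hypersurface, it gives the conjectured decay at an \emph{interior} point, provided that the solution is $C^{1,1}$ along some $C^{1,1}$ hypersurface through that point. We do not settle the interior conjecture in general, since our argument needs such a hypersurface.

Here is the idea. By Hopf's lemma, a non-trivial $p$-harmonic function $u$ which vanishes on a flat boundary must change sign near a critical boundary point. We prove that two phases squeezed into a half-space have to decay quickly. For $p=2$ this belongs to the theory of Friedland and Hayman \cite{FH76} and of Alt, Caffarelli and Friedman \cite{ACF84}, from which we borrow the idea of multiplying the phases. In place of their integral formulas we apply a maximum principle to
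$$
\sqrt{u_+(x)\,u_-(y)}.
$$
We use the doubling of variables of Ishii and Lions \cite{IL90}, organized by couplings as in \cite{LR86}, \cite{AC13} and \cite{PP13}. At a maximum point the directions of both gradients are dictated by the barrier, and they lie in one two-dimensional plane. This is why the dimension plays no role. The resulting Liouville theorem is transferred to \eqref{eq:pp} by the blow-up scheme of \cite{LL17}.

\section{Auxiliary results for the homogeneous equation in a half-space}
Throughout, $m=p-1$, $u_\pm=\max(\pm u,0)$ and $B_r^+=B_r\cap\{x_n>0\}$. The following estimate replaces the theory of quasiregular mappings.

\begin{prop}\label{prop:two}
For each $p>1$ there is a number $k_p\in[\frac76,2]$, independent of $n$, with
$$
k_p=2\quad\text{if } p\leq2,\qquad k_p>p'\quad\text{if } p>2,
$$
which has the following property. If $\lap_pu=0$ and $|\nabla u|\leq1$ in $B_1^+$, and $u=0$ on $\{x_n=0\}$, then
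$$
\sqrt{u_+(x)\,u_-(y)}\leq C(n,p,k)\,(|x|+|y|)^k\qquad(x,y\in B_1^+)
$$
for every $k\in(1,k_p)$.
\end{prop}

We do not claim that our $k_p$ is optimal. What matters is the strict inequality $k_p>p'$.

\begin{cor}[Liouville]\label{cor:liouville}
Let $u\in C^1(\{x_n\geq0\})$ be $p$-harmonic in $\{x_n>0\}$ and vanish on $\{x_n=0\}$. If $\nabla u(0)=0$ and $|u(x)|\leq C(1+|x|)^\beta$ with $1<\beta<k_p$, then $u\equiv0$.
\end{cor}

\begin{proof}
For $R\geq1$ the functions $R^{-\beta}u(Rx)$ have uniformly bounded gradients in $B_1^+$, by Proposition \ref{prop:c1kappa}. Choose $k\in(\beta,k_p)$. Proposition \ref{prop:two} yields
$$
\sqrt{u_+(x)u_-(y)}\leq CR^{\beta-k}(|x|+|y|)^k
$$
for all large $R$. Hence $u$ does not change sign. If $u\not\equiv0$, the strong maximum principle and Hopf's lemma \cite{Vaz84} give $\nabla u(0)\neq0$.
\end{proof}

In the rest of this section we reduce Proposition \ref{prop:two} to the existence of a barrier.

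For a unit vector $\nu$ put $A_\nu=I+(p-2)\nu\otimes\nu$. A \emph{coupling} of two unit vectors $\nu,\nu'$ is a finite family of pairs $(X,Y)\in\R^n\times\R^n$ such that
$$
\sum X\otimes X=A_\nu,\qquad\sum Y\otimes Y=A_{\nu'}.
$$
Let $W(x,y)$ be a positive $C^2$ function, with gradient $\nabla W=(W_x,W_y)$. Denote by $D^2W(X,Y)$ its second derivative in the direction $(X,Y)$, and set
$$
\Q[W]=\sum\Big\{D^2W(X,Y)+\frac{(W_x\cdot X-W_y\cdot Y)^2}{W}\Big\}.
$$
We call $\nu,\nu'$ \emph{admissible} at a point if $W_x=|W_x|\nu$ and $W_y=|W_y|\nu'$ there. Thus $\nu$ is arbitrary where $W_x=0$, and likewise for $\nu'$. Define
$$
\N[W]=\sup_{\nu,\nu'\text{ admissible}}\ \inf_{\text{couplings of }\nu,\nu'}\Q[W].
$$
For admissible directions we have $\sum(W_x\cdot X)^2=m|W_x|^2$ and $\sum(W_y\cdot Y)^2=m|W_y|^2$. The chain rule therefore gives
\begin{equation}\label{eq:log}
\frac2W\,\Q[W]=\sum D^2\psi(X,Y)+m|\nabla\psi|^2,\qquad\psi=2\log W,
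\end{equation}
and, for $\lambda>0$,
\begin{equation}\label{eq:power}
\N[W^\lambda]=\lambda W^{\lambda-1}\Big(\N[W]+2m(\lambda-1)\frac{|\nabla W|^2}{W}\Big).
\end{equation}

\begin{lemma}\label{lem:touch}
Let $u$ be $p$-harmonic, and let $\Phi$ be a positive $C^2$ function. If $\sqrt{u_+(x)u_-(y)}-\Phi(x,y)$ has a local maximum equal to zero at an interior point, then $\N[\Phi]\geq0$ at that point.
\end{lemma}

\begin{proof}
We first recall the viscosity property of $\pm u$, cf.\ \cite{JLM01}: if $(\xi,M)$ lies in the closure of the second order superjet, then $\tr(A_\nu M)\geq0$ for some unit vector $\nu$ with $\xi=|\xi|\nu$. Indeed, suppose that this fails for an element of the superjet. For a suitable small $\e>0$, the quadratic polynomial with gradient $\xi$ and invertible Hessian $M+\e I$ is then a weak supersolution in a small ball, and it touches strictly from above. This contradicts the comparison principle. The property passes to the closure by compactness of the sphere.

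Now put $\psi=2\log\Phi$. The function $\log u(x)+\log(-u(y))-\psi(x,y)$ has a local maximum. Let $\e>0$. By the theorem on sums \cite[Theorem 3.2]{CIL92} there are matrices $M_1,M_2$ such that $(\psi_x,M_1)$ and $(\psi_y,M_2)$ lie in the closed superjets of $\log u$ and $\log(-u)$, and
$$
M_1X\cdot X+M_2Y\cdot Y\leq D^2\psi(X,Y)+\e(|X|^2+|Y|^2)\qquad\text{for all }X,Y.
$$
By the viscosity property there are admissible $\nu,\nu'$ with
$$
\tr(A_\nu M_1)+m|\psi_x|^2\geq0,\qquad\tr(A_{\nu'}M_2)+m|\psi_y|^2\geq0.
$$
Sum over any coupling of $\nu,\nu'$ and use \eqref{eq:log}. We obtain $\N[\Phi]\geq-\e(n+p-2)\Phi$, and $\e$ was arbitrary.
\end{proof}

The barriers are defined on $\cX=\{(x,y):x_n>0,\ y_n>0,\ x\neq y\}$. We use the quantities
$$
s=\tfrac12|x-y|,\qquad t=\sqrt{x_ny_n},\qquad r=\sqrt{s^2+t^2}.
$$
Note that $2r$ is the distance from $x$ to the reflected point $(y',-y_n)$. A \emph{cone} is a relatively closed subset of $\cX$ which is invariant under dilations and under simultaneous horizontal translations of $x$ and $y$. A pair $(x,y)$ is \emph{normalized} if $r=1$ and $y'=0$.

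Let $W$ be positive and smooth near a cone $\cY$, invariant under these translations, and homogeneous of degree $k>0$. We call $W$ \emph{regular} on $\cY$ if
\begin{enumerate}
\item[(R1)] $W|D^2W|\leq C|\nabla W|^2$ on $\cY$;
\item[(R2)] for some $\delta_0>0$, the normalized pairs in $\cY$ at which $\min(|W_x|,|W_y|)\leq\delta_0W$ form a compact set.
\end{enumerate}
Positive powers of a regular function are regular. Euler's identity shows that
\begin{equation}\label{eq:euler}
|\nabla W|\geq\frac{kW}{3r}.
\end{equation}

\begin{lemma}\label{lem:stable}
Let $W$ be regular on $\cY$ and assume that $\N[W]\leq-c|\nabla W|^2/W$ on $\cY$, where $c>0$. Then there is $\delta>0$ with the following property. If a $C^2$ function $\Phi$ satisfies
$$
\Phi\geq W,\qquad|\nabla\Phi-\nabla W|\leq\delta\,\frac Wr,\qquad|D^2\Phi-D^2W|\leq\delta\,\frac{|\nabla W|^2}W
$$
at a point of $\cY$, then $\N[\Phi]\leq-\frac c2|\nabla W|^2/W$ at that point.
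\end{lemma}

\begin{proof}
Suppose that this fails for $\delta_j\to0$, with functions $\Phi_j$ and directions $\nu_j,\nu_j'$ admissible for $\Phi_j$. By scaling we may take the points to be normalized. After passing to a subsequence, one of two cases occurs.

If $\min(|W_x|,|W_y|)>\delta_0W$ at all the points, then $\nu_j,\nu_j'$ differ by $O(\delta_j)$ from the admissible directions of $W$ at the same point. Otherwise, by (R2), the points converge in $\cY$, and $\nu_j,\nu_j'$ converge to directions which are admissible for $W$ at the limit.

In either case, take a coupling of these directions of $W$ with $\Q[W]\leq-\frac34c|\nabla W|^2/W$. Applying rotations close to the identity, we turn it into a coupling of $\nu_j,\nu_j'$. Every coupling has $\sum|X|^2=\sum|Y|^2=n+p-2$. Hence (R1), \eqref{eq:euler} and $\Phi_j\geq W$ give
$$
\Q[\Phi_j]\leq\big(-\tfrac34c+o(1)\big)\frac{|\nabla W|^2}{W},
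$$
a contradiction.
\end{proof}

\begin{definition}\label{def:barrier}
A \emph{barrier of degree $k$} is a continuous function $W$ on $\overline\cX$ such that
\begin{equation}\label{eq:size}
c\min(s,t)\,r^{k-1}\leq W\leq Cr^k
\end{equation}
with $c>0$, and such that $\cX$ is the union of finitely many cones $\cY_i$ with the following property. There is a regular function $W_i$ of degree $k$ on $\cY_i$ for which $W=W_i$ and $\N[W_i]\leq0$ on $\cY_i$, and $W\leq W_i$ in a neighbourhood of $\cY_i$.
\end{definition}

In Section \ref{sec:barrier} we construct, for every $p$, a barrier whose degree $k_p$ is as in Proposition \ref{prop:two}. Granting this, we finish the proof.

\begin{proof}[Proof of Proposition \ref{prop:two}]
Let $W$ be the barrier raised to the power $\lambda=k/k_p<1$, and raise its pieces $W_i$ to the same power. By \eqref{eq:power}, each piece satisfies the hypothesis of Lemma \ref{lem:stable}. Put $\mu=\min(s,t)$ and $\omega=\max(\lambda,k-1)<1$. For $x,y\in B_1^+$ we have $\mu\leq r\leq1$, so \eqref{eq:size} gives
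\begin{equation}\label{eq:lower}
W\geq c\mu^\lambda r^{k-\lambda}\geq c\mu^\omega r.
\end{equation}
The Lipschitz bound implies $u_+(x)\leq x_n$, $u_-(y)\leq y_n$ and $u(x)-u(y)\leq2s$. Therefore
$$
\sqrt{u_+(x)u_-(y)}\leq\mu.
$$
Fix an even integer $N$ with $1-2/N\geq\omega$, and let $\zeta=(|x|^2+|y|^2)^{N/2}$. It is enough to show that
$$
\sqrt{u_+(x)u_-(y)}-\Lambda W-\zeta\leq0\qquad\text{in }\overline{B_1^+}\times\overline{B_1^+}
$$
for some $\Lambda=\Lambda(n,p,k)$.

Assume that the left-hand side has a maximum $M>0$. At the maximum point we have $u(x)>0>u(y)$ and $\zeta<\mu\leq1$. Thus the point is interior and belongs to some $\cY_i$. By \eqref{eq:lower} and \eqref{eq:euler},
$$
|\nabla\zeta|+|D^2\zeta|\leq C\zeta^{1-2/N}\leq C\mu^\omega\leq C\frac{W_i}r\leq C\frac{|\nabla W_i|^2}{W_i}
$$
there, with constants independent of $\Lambda$. If $\Lambda$ is large, Lemma \ref{lem:stable} applies to $\Phi=W_i+(\zeta+M)/\Lambda$ and gives $\N[\Lambda\Phi]=\Lambda\N[\Phi]<0$. But $\Lambda\Phi$ touches $\sqrt{u_+(x)u_-(y)}$ from above, and this contradicts Lemma \ref{lem:touch}.
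\end{proof}

\section{The construction of the barriers}\label{sec:barrier}
Let $\bn=(0,\dots,0,1)$ and $\be=(x-y)/|x-y|$. All the functions below are symmetric in $x$ and $y$, so we may assume that $x_n\geq y_n$. Write $\be\cdot\bn=\cos\varphi$ with $0\leq\varphi\leq\pi/2$.

The vectors $W_x$ and $W_y$ will lie in a plane $\Pi$ containing $\be$ and $\bn$. If $\be=\bn$, we choose $\Pi$ so that it also contains $\nu$ and $\nu'$. This is possible because at most one of $W_x,W_y$ vanishes. Each of our couplings consists of two pairs in $\Pi$, together with the pairs $(E,E)$, where $E$ runs through an orthonormal basis of $\Pi^\perp$. The latter contribute nothing to $\Q[W]$, by translation invariance. Only a planar calculation remains.

\subsection*{A formula for $W=(st)^\sigma$}
Let $0<\sigma\leq1$, $a=s/x_n$ and $b=s/y_n$. For $\psi=2\log W$ we have
$$
\psi_x=\frac\sigma s(\be+a\bn),\qquad\psi_y=\frac\sigma s(-\be+b\bn).
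$$
Hence $|\nabla\psi|^2$ is comparable to $(1+a^2+b^2)/s^2$, which also bounds $|D^2\psi|$. This gives (R1). At a normalized pair, $\psi_x$ or $\psi_y$ is small only near the pair $(\frac32\bn,\frac12\bn)$ and its transpose. This gives (R2).

Now scale so that $s=1$. Then $b-a=2ab\cos\varphi$, and we put
$$
w=(b-a)\cos\varphi=2ab\cos^2\varphi\geq0.
$$
Identify $\Pi$ with $\mathbb C$ so that $\be=1$ and $\bn=e^{i\varphi}$. Write
$$
\nu=e^{i\theta_1},\qquad\nu'=-e^{-i\theta_2},\qquad\gamma=\theta_2-\theta_1.
$$
With $Tz=\sqrt m\,\Re z+i\Im z$ and a real number $\omega$, we use the pairs
\begin{equation}\label{eq:coupling}
X=\nu\,Tz,\qquad Y=\nu'\,\overline{T(e^{i\omega}z)},\qquad z\in\{1,i\}.
\end{equation}
They satisfy $\sum X^2=(p-2)\nu^2$, $\sum Y^2=(p-2)\nu'^2$ and
$$
-\Re\sum XY=p\cos\gamma\cos\omega-2\sqrt m\,\sin\gamma\sin\omega.
$$
We choose $\omega$ so that the last expression is maximal, as in the optimal coupling of two Gaussians \cite{DL82}. Its value is then $\sqrt{p^2-(p-2)^2\sin^2\gamma}$. This $\omega$ depends smoothly on $\gamma$ and vanishes for $\gamma=0$.

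For $X,Y\in\Pi$ we have
$$
D^2\psi(X,Y)=-\sigma\Big(a^2(\bn\cdot X)^2+b^2(\bn\cdot Y)^2+\tfrac12\Re(X-Y)^2\Big).
$$
The vector $\be+a\bn$ has no component perpendicular to $\nu$. Thus $a^2(1-(\bn\cdot\nu)^2)=\sin^2\theta_1$, and
$$
a^2\sum(\bn\cdot X)^2=ma^2-(p-2)\sin^2\theta_1.
$$
The same holds for $b$, $Y$ and $\theta_2$. Moreover, $|\nabla\psi|^2=\sigma^2(2+a^2+b^2-2w)$. Inserting all this in \eqref{eq:log}, we arrive at
\begin{equation}\label{eq:key}
\begin{split}
-\frac{2\Q[W]}{\sigma W}={}&m(1-\sigma)(2+a^2+b^2)+2m\sigma w-2(p-2)(\sin^2\theta_1+\sin^2\theta_2)\\
&-\Big(p-\sqrt{p^2-(p-2)^2\sin^2\gamma}\Big).
\end{split}
\end{equation}

\begin{lemma}\label{lem:b1}
If $1<p\leq2$, then $st$ is a barrier of degree $2$.
\end{lemma}

\begin{proof}
The bounds \eqref{eq:size} are clear. Take $\sigma=1$ in \eqref{eq:key}. The last bracket is at most
$$
\frac{(2-p)^2}{p}\sin^2\gamma\leq2(2-p)(\sin^2\theta_1+\sin^2\theta_2).
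$$
Hence $\Q[W]\leq0$.
\end{proof}

For $p>2$ the conjectured exponent appears by itself. At $a=b=1$ the right-hand side of \eqref{eq:key} equals $2p-4m\sigma$, and this vanishes precisely when the degree $2\sigma$ equals $p'$.

\begin{lemma}\label{lem:b2}
If $2<p\leq6$, there is a barrier of degree greater than $p'$.
\end{lemma}

\begin{proof}
\emph{Step 1: the degree $p'$.} Let $W=(st)^\sigma$ with $\sigma=p'/2$, and put
$$
\Sigma=\tfrac12\big((a-1)^2+(b-1)^2\big).
$$
We claim that the right-hand side of \eqref{eq:key} is at least $0.12\,(p-2)\Sigma$.

From $|1+ae^{i\varphi}|^2\geq2a(1+\cos\varphi)$ and $|1-be^{i\varphi}|^2\geq2b(1-\cos\varphi)$ we get
$$
2\sin^2\theta_1\leq a(1-\cos\varphi),\qquad2\sin^2\theta_2\leq b(1+\cos\varphi).
$$
The product $(1+ae^{i\varphi})(1-be^{i\varphi})$ has argument $-\gamma$ and imaginary part $-4ab\cos\varphi\sin\varphi$. The same two inequalities therefore give
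$$
\sin^2\gamma\leq4ab\cos^2\varphi=2w.
$$
These three bounds remain true when $\varphi=0$. In that case the sines vanish unless $b=1$. If $b=1$, then $\nu'$ is arbitrary, but $a=1/3$ and $w=2/3$, and the bounds are trivial.

Since $(p-2)/p\leq2/3$, the last bracket in \eqref{eq:key} is at most
$$
\frac{2}{3+\sqrt5}(p-2)\sin^2\gamma\leq0.382\,(p-2)\min(1,2w).
$$
Furthermore, $m(1-\sigma)=(p-2)/2$ and $2m\sigma=p\geq\frac32(p-2)$. After division by $p-2$, the right-hand side of \eqref{eq:key} is thus at least
$$
1+\frac{a^2+b^2}2+\frac32w-(a+b+w)-0.382\min(1,2w)\geq\Sigma-0.264\min(w,\tfrac12).
$$
The claim follows once we know that $\Sigma\geq0.3\min(w,\frac12)$.

To prove this we may assume that $\Sigma<0.15$. With $j=1-(a+b)/2$ and $d=(b-a)/2$ we have
$$
\Sigma=j^2+d^2,\qquad w=\frac{2d^2}{ab},\qquad ab=1-2j+2j^2-\Sigma>0.85-2j+2j^2\geq0.35.
$$
The inequality $\Sigma\geq0.3w$ reads $j^2ab\geq d^2(0.6-ab)$. It is trivial if $ab\geq0.6$. Otherwise it follows from $0.35j^2\geq0.15(2j-2j^2-0.25)$, which holds for all real $j$.

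\emph{Step 2: raising the degree.} For small $\e\geq0$ let
$$
k=p'+\frac\e p,\qquad W_\e=(st)^{(k+\e)/2}\,r^{-\e}.
$$
This function has degree $k$. It satisfies \eqref{eq:size}, and it is regular on $\cX$ for the same reasons as $W=W_0$. We must show that $\N[W_\e]\leq0$ for some $\e>0$. It suffices to consider normalized pairs.

Near the set $\{\Sigma=0\}$ we use the coupling \eqref{eq:coupling}, formed with the admissible directions of $W_\e$. Then $\Q[W_\e]$ depends smoothly on $\e$ and on the point, and $\Q[W_0]\leq0$ by Step 1. Where $\Sigma=0$, the points $x$ and $y$ are mirror images in a vertical hyperplane, and so are the vectors $X$ and $Y$ in \eqref{eq:coupling}. Consequently $W_{\e,x}\cdot X=W_{\e,y}\cdot Y$, and $\Q[W_\e]$ is obtained by applying the planar operator $\tr(A_\nu D^2\,\cdot\,)$ to $W_\e$, regarded as a function of $(s,t)$, at $s=t$.

In polar coordinates this function is a multiple of $r^k(\sin2\theta)^{(k+\e)/2}$, and $\nu$ is radial at $\theta=\pi/4$. Thus, at $r=1$,
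$$
\Q[W_\e]=W_\e\big(mk(k-1)+k-2(k+\e)\big)=W_\e\,\e\Big(\frac k{p'}-2\Big).
$$
The derivative with respect to $\e$ is negative at $\e=0$. By continuity there is $\Sigma_0>0$ such that $\Q[W_\e]\leq0$ on $\{\Sigma\leq\Sigma_0\}$ for all small $\e\geq0$.

On the cone $\{\Sigma\geq\Sigma_0\}$ we have $\Sigma\geq c(1+a^2+b^2)$. Step 1 then gives $\N[W]\leq-c|\nabla W|^2/W$. Write $W_\e=\Phi^\lambda$, where $\lambda=(k+\e)/p'$ and $\Phi=Wr^{-\e/\lambda}$. For small $\e$, Lemma \ref{lem:stable} applies to $\Phi$ at all normalized pairs of this cone. Since $\lambda\to1$ as $\e\to0$, formula \eqref{eq:power} shows that $\N[W_\e]<0$ there for small $\e$.
\end{proof}

For large $p$ the critical point of $(st)^\sigma$ at $x_n=3y_n$, $x'=y'$ becomes harmful. We then use a barrier with a concave corner instead.

\begin{lemma}\label{lem:b3}
Let $\alpha=1/5$ if $6<p\leq7$, and $\alpha=1/6$ if $p>7$. There is a barrier of degree $1+\alpha>p'$.
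\end{lemma}

\begin{proof}
Put $\ell=(x_n+y_n)/2$ and
$$
U(\xi,L)=\xi L^\alpha-\tfrac1{20}\xi^3L^{\alpha-2},\qquad W=U(\min(s,\ell),\max(s,\ell)).
$$
The two pieces are $U(s,\ell)$ on $\{s\leq\ell\}$ and $U(\ell,s)$ on $\{\ell\leq s\}$. By scaling we may take $L=1$ and $0<\xi\leq1$. Then
$$
U\geq0.95\,\xi,\qquad0.85\leq U_\xi\leq1,\qquad0<U_L\leq\Big(\alpha+\frac{2-\alpha}{20}\Big)\xi\leq0.29\,\xi,
$$
$$
U_{\xi\xi}=-0.3\,\xi,\qquad U_{\xi L}=\alpha+\tfrac3{20}(2-\alpha)\xi^2,\qquad U_{LL}<0.
$$
Since $U_\xi>U_L$, the function $W$ is the minimum of its two pieces near $\{s=\ell\}$. We also have $\ell\geq t$, and $\max(s,\ell)$ is comparable to $r$, so \eqref{eq:size} holds. Both $|W_x|$ and $|W_y|$ are at least $(U_\xi-U_L)/2\geq0.28$, and $|D^2W|\leq C/\xi$. Hence the pieces are regular. It remains to estimate $\Q$.

\emph{The coupling.} The two pieces can be treated together. If $\xi=s$, let $(\mathbf f,\mathbf g,Z)=(\be,\bn,-Y)$. If $\xi=\ell$, let $(\mathbf f,\mathbf g,Z)=(\bn,\be,Y)$. In both cases the derivatives of $\xi$ and $L$ in the direction $(X,Y)$ are
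$$
\dot\xi=\mathbf f\cdot\frac{X+Z}2,\qquad\dot L=\mathbf g\cdot\frac{X-Z}2,
$$
and
$$
W_x\cdot X=\tfrac12U_\xi(\mathbf f+\varrho\mathbf g)\cdot X,\qquad W_y\cdot Y=\tfrac12U_\xi(\mathbf f-\varrho\mathbf g)\cdot Z,\qquad\varrho=\frac{U_L}{U_\xi}.
$$
Here $\varrho\leq\varrho_1\xi$, with $\varrho_1=0.3412$ for $\alpha=1/5$ and $\varrho_1=0.304$ for $\alpha=1/6$.

Identify $\Pi$ with $\mathbb C$ so that $\mathbf f=1$ and $\mathbf g=e^{i\varphi}$. Let
$$
N_\pm=|1\pm\varrho e^{i\varphi}|,\qquad\nu_\pm=\frac{1\pm\varrho e^{i\varphi}}{N_\pm}=e^{-i\gamma/2}e^{\pm i\theta}.
$$
Writing $N=N_+N_-$, we have $N^2=(1+\varrho^2)^2-4\varrho^2\cos^2\varphi$ and
$$
Ne^{-i\gamma}=1-\varrho^2e^{2i\varphi},\qquad Ne^{2i\theta}=1-\varrho^2+2i\varrho\sin\varphi.
$$
From these formulas we read off
\begin{gather}
0\leq\sin\gamma\leq\varrho^2,\qquad\sin^2\frac\gamma2\leq0.0035\,\xi^4,\qquad\sin(\varphi+\gamma)=\frac{1+\varrho^2}{N}\sin\varphi,\label{eq:ang1}\\
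\cos^2\theta\geq\frac1{1+\varrho^2},\qquad\sin\theta\leq\frac{\varrho\sin\varphi}{1-\varrho^2},\qquad\sin\theta\cos\theta=\frac{\varrho\sin\varphi}N.\label{eq:ang2}
\end{gather}
As $N\leq1+\varrho^2$, the concavity of the sine also gives $\sin(\varphi+\gamma/2)\geq\sin\varphi$.

We use the pairs $(X,Z)=\sqrt m\,(\nu_+,\nu_-)$ and $(X,Z)=(i\nu_+,-i\nu_-)$. For them,
$$
e^{i\gamma/2}\Big(\frac{X+Z}2,\frac{X-Z}2\Big)=\sqrt m\,(\cos\theta,\,i\sin\theta)\quad\text{and}\quad(-\sin\theta,\,i\cos\theta),
$$
respectively. We have
$$
\Q[W]=U_{\xi\xi}\sum\dot\xi^2+2U_{\xi L}\sum\dot\xi\dot L+U_{LL}\sum\dot L^2+R+\frac1U\sum(W_x\cdot X-W_y\cdot Y)^2,
$$
where $R$ is the contribution of the second derivatives of $s$. The third term is non-positive. We estimate the other four.

\emph{The first term.} By \eqref{eq:ang1} and \eqref{eq:ang2},
$$
U_{\xi\xi}\sum\dot\xi^2\leq-0.3\,m\xi\cos^2\theta\cos^2\frac\gamma2\leq-0.267\,m\xi.
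$$

\emph{The second term.} Since $\varrho\leq0.3412$, we have
$$
N^2\geq(1+\varrho^2)^2(1-\tfrac12\cos^2\varphi)\geq(1+\varrho^2)^2\sin\varphi.
$$
Therefore
\begin{align*}
\sum\dot\xi\dot L&=(p-2)\sin\theta\cos\theta\,\cos\frac\gamma2\,\sin\Big(\varphi+\frac\gamma2\Big)\\
&=(p-2)\frac{\varrho\sin^2\varphi}{2N}\Big(1+\frac{1+\varrho^2}N\Big)\leq(p-2)\frac{\varrho\sin\varphi}{1+\varrho^2}.
\end{align*}
Here $\varrho$ may be replaced by $\varrho_1\xi$, and $U_{\xi L}/(1+\varrho_1^2\xi^2)$ increases with $\xi$. Thus the second term is at most $m\xi\sin\varphi$ times
$$
2\cdot\frac56\cdot0.47\cdot\frac{0.3412}{1+0.3412^2}\quad(6<p\leq7),\qquad2\cdot0.4417\cdot\frac{0.304}{1+0.304^2}\quad(p>7).
$$
Both numbers are less than $0.246$.

\emph{The term $R$.} If $\xi=s$, then
$$
R=\frac{U_\xi}\xi(m\cos^2\theta+\sin^2\theta)\sin^2\frac\gamma2\leq0.0035\,m\xi.
$$
If $\xi=\ell$, then, because $m>5$,
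\begin{align*}
R&=U_L(m\sin^2\theta+\cos^2\theta)\cos^2\Big(\varphi+\frac\gamma2\Big)\\
&\leq U_L\cos^2\varphi+\frac{mU_L\varrho^2}{4(1-\varrho^2)^2}\leq m\xi\,(0.058\cos^2\varphi+0.011).
\end{align*}

\emph{The last term.} Only the first pair contributes. Since $N_++N_-\geq2$ and $N_+^2-N_-^2=4\varrho\cos\varphi$, the term equals
$$
\frac{mU_\xi^2}{4U}(N_+-N_-)^2\leq\frac{mU_L^2}{U}\cos^2\varphi\leq0.089\,m\xi\cos^2\varphi.
$$

Adding up, we find
$$
\frac{\Q[W]}{m\xi}\leq-0.256+0.246\sin\varphi+0.147\cos^2\varphi\leq-0.256+0.147+\frac{0.246^2}{4\cdot0.147}<0.
$$
This proves the lemma.
\end{proof}

Lemmas \ref{lem:b1}, \ref{lem:b2} and \ref{lem:b3} provide a barrier for every $p>1$. None of the calculations involves $n$. The proof of Proposition \ref{prop:two} is now complete.

\section{The oscillation at the boundary when the gradient is small}
We return to the equation $\lap_pv=h$ in $\Omega_1$, and assume \eqref{eq:norm} with $K=1$. Constants may depend on $n,p,q,\beta$. Definition \ref{def:beta} and Proposition \ref{prop:two} give
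\begin{equation}\label{eq:betas}
1<\beta<k_p\le2,\qquad\beta\leq2-\frac nq,\qquad p-\frac nq\geq\beta(p-1).
\end{equation}
Note also that $\nabla g(0)$ is the horizontal part of $\nabla v(0)$, because $\nabla f(0)=0$. Let
$$
S_r=\sup_{\Omega_r}|v-v(0)|.
$$

\begin{prop}\label{prop:small}
If $0<r\leq1$ and $|\nabla v(0)|\leq r^{\beta-1}$, then $S_r\leq Cr^\beta$.
\end{prop}

\begin{proof}
If no such constant exists, there are solutions $v_j$, with data $f_j,g_j,h_j$, and radii $\bar r_j$ such that $|\nabla v_j(0)|\leq\bar r_j^{\,\beta-1}$ and $S_{\bar r_j}/\bar r_j^{\,\beta}\to\infty$. Choose $r_j\in[\bar r_j,1]$ so that
$$
\Lambda_j=\frac{S_{r_j}}{r_j^\beta}\geq\frac12\sup_{\bar r_j\leq r\leq1}\frac{S_r}{r^\beta}.
$$
Then $\Lambda_j\to\infty$. Since $S_r\leq2$, it follows that $r_j\to0$. The functions
$$
V_j(x)=\frac{v_j(r_jx)-v_j(0)}{S_{r_j}}
$$
are defined in the part $D_j$ of $B_{1/r_j}$ which lies above the graph of $f_j(r_jx')/r_j$. These graphs tend to $\{x_n=0\}$ in $C^{1,1}_{\rm loc}$. We have
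$$
\sup_{D_j\cap B_1}|V_j|=1,\qquad\sup_{D_j\cap B_R}|V_j|\leq2R^\beta\quad(1\leq R\leq1/r_j),\qquad|\nabla V_j(0)|\leq\frac1{\Lambda_j}.
$$
By \eqref{eq:betas},
$$
\|\lap_pV_j\|_{L^q(D_j)}\leq\frac{r_j^{p-n/q}}{S_{r_j}^{p-1}}\leq\Lambda_j^{1-p}.
$$
The boundary values $G_j(x')$ of $V_j$ satisfy
$$
G_j(0)=0,\qquad|\nabla G_j(0)|\leq\frac1{\Lambda_j},\qquad|D^2G_j|\leq\frac{r_j^{2-\beta}}{\Lambda_j}.
$$

Proposition \ref{prop:c1kappa} now gives uniform $C^{1,\kappa}$ bounds on bounded sets. After the boundaries are straightened, a subsequence converges in $C^1_{\rm loc}(\{x_n\geq0\})$. The limit $V$ is $p$-harmonic in the half-space and vanishes on its boundary. Moreover, $\nabla V(0)=0$ and $|V(x)|\leq2(1+|x|)^\beta$. Corollary \ref{cor:liouville} forces $V\equiv0$, whereas $\sup_{B_1^+}|V|=1$.
\end{proof}

\section{Proof of the main theorem}
The size of $\nabla v(0)$ determines a radius. Above this radius Proposition \ref{prop:small} is available, and well below it the equation is uniformly elliptic. We begin with the local statement.

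\begin{thm}\label{thm:local}
Let $v$ be as in Proposition \ref{prop:c1kappa}, with $K=1$. Then
$$
|\nabla v(x)-\nabla v(0)|\leq C(n,p,q,\beta)\,|x|^{\beta-1}\qquad(x\in\overline{\Omega_{1/2}}).
$$
\end{thm}

\begin{proof}
Put $\rho=\min\big(|\nabla v(0)|^{1/(\beta-1)},1\big)$. Since $|\nabla v(0)|\leq A$, we have
$$
\rho^{\beta-1}\leq|\nabla v(0)|\leq C\rho^{\beta-1}.
$$
Proposition \ref{prop:small} (or the bound $S_1\leq2$, if $\rho=1$) gives
\begin{equation}\label{eq:Sr}
S_r\leq Cr^\beta\qquad(\rho\leq r\leq1,\ r>0).
\end{equation}
For these $r$ consider $w_r(x)=r^{-\beta}(v(rx)-v(0))$. By \eqref{eq:Sr} and \eqref{eq:betas}, the function $w_r$ and its data satisfy \eqref{eq:norm} with a constant $K$ independent of $r$. Proposition \ref{prop:c1kappa} bounds the $C^{1,\kappa}$ norm of $w_r$ in the half-sized domain. In particular,
\begin{equation}\label{eq:far}
|\nabla v(x)|\leq C\max(\rho,|x|)^{\beta-1}\qquad(x\in\overline{\Omega_{1/2}}).
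\end{equation}
This settles the case $\rho=0$.

Let $\rho>0$ and $w=w_\rho$. Then $|\nabla w(0)|\geq1$. The $C^{1,\kappa}$ bound provides a radius $\tau=\tau(n,p,q,\beta)\leq1/8$ such that $1/2\leq|\nabla w|\leq C$ in the part of the rescaled domain lying in $B_{4\tau}$. There $w\in W^{2,2}_{\rm loc}$, and
$$
\tr(A_\nu D^2w)=|\nabla w|^{2-p}\lap_pw,\qquad\nu=\frac{\nabla w}{|\nabla w|}.
$$
We read this as a linear, uniformly elliptic equation. The H\"older norms of its coefficients, the $C^{1,1}$ norms of the boundary and of the boundary values, and the $L^q$ norm of the right-hand side are all under control.

The exponent $\bar q=n/(2-\beta)$ is finite, and $n<\bar q\leq q$ by \eqref{eq:betas}. The local $L^{\bar q}$ theory up to the boundary \cite[Sections 9.5 and 9.6]{GT01} bounds $w$ in $W^{2,\bar q}$ on the part of the domain lying in $B_{2\tau}$. Since $1-n/\bar q=\beta-1$, Morrey's inequality and scaling back give
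\begin{equation}\label{eq:near}
[\nabla v]_{C^{\beta-1}(\overline{\Omega_{2\tau\rho}})}\leq C.
\end{equation}
For $|x|\leq\tau\rho$ the assertion follows from \eqref{eq:near}. For $|x|>\tau\rho$ it follows from \eqref{eq:far}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Move $x_0$ to the origin and rotate so that the inner normal is $\bn$. Dilate by a factor depending on $\Omega$, and divide $v$ by a suitable multiple of
$$
\|v\|_{L^\infty(\Omega)}+\|g\|_{C^{1,1}(\overline\Omega)}+\|h\|_{L^q(\Omega)}^{1/(p-1)}.
$$
We are then in the situation of Theorem \ref{thm:local}, which gives the estimate for $x$ within a fixed distance of $x_0$. For the other points it follows from the bound on $|\nabla v|$ in $\overline\Omega$ provided by Proposition \ref{prop:c1kappa} and its interior counterpart.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:global}]
Let $x,y\in\Omega$, let $x_0$ be a boundary point nearest to $x$, and put $d=|x-x_0|$. If $|x-y|\geq d/2$, then $|x-x_0|+|y-x_0|\leq5|x-y|$. Theorem \ref{thm:main} gives
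$$
|\nabla v(x)-\nabla v(y)|\leq C|x-y|^{\beta-1}.
$$
Suppose that $y\in B_{d/2}(x)$. By the interior estimate we may assume that $d$ is small, and we normalize at $x_0$ as in the previous proof. If $d\leq\tau\rho$, the same inequality follows from \eqref{eq:near}. If $d>\tau\rho$, then \eqref{eq:Sr} shows that the oscillation of $v$ in $B_d(x)$ is at most $Cd^\beta$. It remains to apply the interior estimate to $z\mapsto d^{-\beta}(v(x+dz)-v(x))$, whose $p$-Laplacian is bounded in $L^q(B_1)$ by \eqref{eq:betas}.
\end{proof}

\begin{thebibliography}{MWZ26b}
\bibitem[ACF84]{ACF84} H. W. Alt, L. A. Caffarelli and A. Friedman, \emph{Variational problems with two phases and their free boundaries}, Trans. Amer. Math. Soc. 282 (1984), 431--461.
\bibitem[AC13]{AC13} B. Andrews and J. Clutterbuck, \emph{Sharp modulus of continuity for parabolic equations on manifolds and lower bounds for the first eigenvalue}, Anal. PDE 6 (2013), 1013--1024.
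\bibitem[AS23]{AS23} D. J. Ara\'ujo and B. Sirakov, \emph{Sharp boundary and global regularity for degenerate fully nonlinear elliptic equations}, J. Math. Pures Appl. 169 (2023), 138--154.
\bibitem[ATU17]{ATU17} D. J. Ara\'ujo, E. V. Teixeira and J. M. Urbano, \emph{A proof of the $C^{p'}$-regularity conjecture in the plane}, Adv. Math. 316 (2017), 541--553.
\bibitem[ATU18]{ATU18} D. J. Ara\'ujo, E. V. Teixeira and J. M. Urbano, \emph{Towards the $C^{p'}$-regularity conjecture in higher dimensions}, Int. Math. Res. Not. IMRN (2018), no. 20, 6481--6495.
\bibitem[CIL92]{CIL92} M. G. Crandall, H. Ishii and P.-L. Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. 27 (1992), 1--67.
\bibitem[DiB83]{DiB83} E. DiBenedetto, \emph{$C^{1+\alpha}$ local regularity of weak solutions of degenerate elliptic equations}, Nonlinear Anal. 7 (1983), 827--850.
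\bibitem[DL82]{DL82} D. C. Dowson and B. V. Landau, \emph{The Fr\'echet distance between multivariate normal distributions}, J. Multivariate Anal. 12 (1982), 450--455.
\bibitem[FH76]{FH76} S. Friedland and W. K. Hayman, \emph{Eigenvalue inequalities for the Dirichlet problem on spheres and the growth of subharmonic functions}, Comment. Math. Helv. 51 (1976), 133--161.
\bibitem[GT01]{GT01} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, Berlin, 2001.
\bibitem[Haq18]{Haq18} S. Haque, \emph{A note on the optimal boundary regularity for the planar generalized $p$-Poisson equation}, arXiv:1803.07852.
\bibitem[IL90]{IL90} H. Ishii and P.-L. Lions, \emph{Viscosity solutions of fully nonlinear second-order elliptic partial differential equations}, J. Differential Equations 83 (1990), 26--78.
\bibitem[IM89]{IM89} T. Iwaniec and J. J. Manfredi, \emph{Regularity of $p$-harmonic functions on the plane}, Rev. Mat. Iberoamericana 5 (1989), 1--19.
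\bibitem[JLM01]{JLM01} P. Juutinen, P. Lindqvist and J. J. Manfredi, \emph{On the equivalence of viscosity solutions and weak solutions for a quasi-linear equation}, SIAM J. Math. Anal. 33 (2001), 699--717.
\bibitem[LL26]{LL26} S.-C. Lee and T. Lee, \emph{The $C^{p'}$-regularity conjecture near $p=2$}, arXiv:2609.09966.
\bibitem[Lie88]{Lie88} G. M. Lieberman, \emph{Boundary regularity for solutions of degenerate elliptic equations}, Nonlinear Anal. 12 (1988), 1203--1219.
\bibitem[LL17]{LL17} E. Lindgren and P. Lindqvist, \emph{Regularity of the $p$-Poisson equation in the plane}, J. Anal. Math. 132 (2017), 217--228; arXiv:1311.6795.
\bibitem[LR86]{LR86} T. Lindvall and L. C. G. Rogers, \emph{Coupling of multidimensional diffusions by reflection}, Ann. Probab. 14 (1986), 860--872.
\bibitem[MWZ26a]{MWZ26a} D. Ma, P. Wang and H. Zhu, \emph{The $C^{p'}$-regularity conjecture at large exponents}, arXiv:2612.05326.
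\bibitem[MWZ26b]{MWZ26b} D. Ma, P. Wang and H. Zhu, \emph{The $C^{p'}$-regularity conjecture and the strict H\"older exponent gap}, arXiv:2612.14421.
\bibitem[Oh26a]{Oh26a} J. Oh, \emph{Optimal gradient regularity and the $C^{p'}$-regularity conjecture under axial symmetry}, arXiv:2612.09332.
\bibitem[Oh26b]{Oh26b} J. Oh, \emph{Sharp regularity of $p$-harmonic functions near $p=2$}, arXiv:2612.13058.
\bibitem[PP13]{PP13} A. Porretta and E. Priola, \emph{Global Lipschitz regularizing effects for linear and nonlinear parabolic equations}, J. Math. Pures Appl. 100 (2013), 633--686.
\bibitem[Vaz84]{Vaz84} J. L. V\'azquez, \emph{A strong maximum principle for some quasilinear elliptic equations}, Appl. Math. Optim. 12 (1984), 191--202.
\end{thebibliography}
\end{document}
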